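# Endomorphism rings and automorphism groups of arbitrary toroidal solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nonsingular integer matrix $A$, let $G_A=\bigcup_{k\ge0}A^{-k}\mathbb Z^n$. Sabitova proved that $\operatorname{End}(G_A)$ is commutative and $\operatorname{Aut}(G_A)$ is finitely generated when the characteristic polynomial of $A$ is irreducible and satisfies a coprimality condition. We treat every $A$. We determine $\operatorname{End}(G_A)$, say exactly when it is commutative, and classify the algebras $\operatorname{End}(G_A)\otimes\mathbb Q$ that occur. We prove that $\operatorname{Aut}(G_A)$ is always finitely presented and is virtually a duality group of explicit dimension. We compute $\operatorname{End}(G_A)$ in polynomial time and give an algorithm for generators of $\operatorname{Aut}(G_A)$. As an application, we characterize and compute the linear representation groups of constant-base odometers in every dimension.

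## 1. Introduction

Throughout, $A\in M_n(\mathbb Z)$ and $B\in M_{n'}(\mathbb Z)$ are nonsingular. The group $G_A$ is the character group of the solenoid $\varprojlim(\mathbb T^n,A^t)$, whose endomorphism ring is therefore $\operatorname{End}(G_A)^{\rm op}$. We regard homomorphisms $G_A\to G_B$ as rational matrices. Let $h_A$ be the characteristic polynomial of $A$, and let $t_p$ be the multiplicity of $0$ as a root of $h_A$ modulo $p$.

### Previous results

Consider the hypothesis

> **(H)** $h_A$ is irreducible, and some prime $p$ has $0<t_p<n$ and $\gcd(n,t_p)=1$.

The main theorem of Sabitova [S2] says that, under (H), $\operatorname{End}(G_A)$ embeds in $\mathcal O_{\mathbb Q(\lambda)}[1/\lambda]$, where $\lambda$ is an eigenvalue. Hence it is commutative and $\operatorname{Aut}(G_A)$ is finitely generated abelian. That paper also settles $n=2$, gives a membership criterion for all $A$, and exhibits an irreducible quartic example with noncommutative endomorphism ring.

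The sequel [S3] computes endomorphism rings, automorphism groups, isomorphism sets and linear representation groups of odometers, again under (H). For general $A,B$ it decides whether a *given* matrix is a homomorphism, without a complexity bound. Cabezas and Petite [CP] determined the linear representation groups of constant-base $\mathbb Z^2$-odometers. They asked for a characterization of the groups arising from odometers, and about computability in higher dimension.

Two older lines of work are also relevant.

* Bratteli, Jorgensen, Kim and Roush [BJKR] proved that isomorphism of the ordered stationary dimension groups of primitive matrices is decidable. In view of this, I do not count the bare yes/no question "is $G_A\cong G_B$?" as new. The method of following the eigenspaces whose eigenvalues are divisible by a given prime occurs in their work and in [S1, S2].
* Beaumont and Pierce [BP] developed a theory of fields of definition for subrings of number fields. The fields $K_i$ below are of this kind. For irreducible $h_A$, their theory already implies that $\operatorname{End}(G_A)\otimes\mathbb Q$ is a matrix algebra over a subfield.

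### The invariants

A *place* will mean a valuation $v$ of $\overline{\mathbb Q}$ extending some $p$-adic valuation, with $v(p)=1$. The *support* of a nonzero algebraic integer $\lambda$ is $s(\lambda)=\{v:v(\lambda)>0\}$. Write
$$\lambda\preceq\mu\iff s(\lambda)\subseteq s(\mu)\iff \lambda\text{ divides a power of }\mu .$$
The absolute Galois group acts on supports, with $\sigma s(\lambda)=s(\sigma\lambda)$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, listed with multiplicity. Let $s_1,\dots,s_r$ represent the Galois orbits of their supports. For each $i$ define:

* $K_i$, the fixed field of the stabilizer of $s_i$. It is a number field. Let it have ring of integers $\mathcal O_i$, with $u_i$ real embeddings and $w_i$ pairs of complex embeddings.
* $m_i$, the number of eigenvalues with support $s_i$, and $a_i$, their product. Then $a_i\in\mathcal O_i$ and $s(a_i)=s_i$.
* $S_i$, the set of primes of $K_i$ dividing $a_i$, and $R_i=\mathcal O_i[1/a_i]$, the ring of $S_i$-integers.

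Finally, put
$$\delta=\#\{(k,l):s(\lambda_k)\subsetneq s(\lambda_l)\}.$$

Let $\overline V_\lambda\subseteq\overline{\mathbb Q}^n$ and $\overline V'_\mu\subseteq\overline{\mathbb Q}^{n'}$ be the generalized eigenspaces of $A$ and $B$. Set
$$H(A,B)=\operatorname{Hom}(G_A,G_B)\otimes\mathbb Q,\qquad \Lambda(A,B)=H(A,B)\cap M_{n'\times n}(\mathbb Z),\qquad E(A)=H(A,A).$$

### Results

None of the following theorems assumes anything beyond nonsingularity, except where stated.

**Theorem A (structure).**

1. We have
$$H(A,B)\otimes\overline{\mathbb Q}=\bigoplus_{\lambda\preceq\mu}\operatorname{Hom}(\overline V_\lambda,\overline V'_\mu),\qquad \operatorname{Hom}(G_A,G_B)=\bigcup_{k\ge0}B^{-k}\Lambda(A,B).$$
2. $\operatorname{End}(G_A)$ is commutative if and only if $\lambda_k\not\preceq\lambda_l$ for all $k\ne l$. In that case it equals $(\mathbb Q[A]\cap M_n(\mathbb Z))[A^{-1}]$.
3. $\operatorname{End}(G_A)$ is a subring of finite index in an explicit block triangular ring
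$$\Big(\prod_{i=1}^r\operatorname{End}_{R_i}(P_i)\Big)\oplus\mathcal J .$$
Here $P_i$ is a projective $R_i$-module of rank $m_i$, and $\mathcal J$ is a nilpotent ideal of rank $\delta$.
4. If $h_A$ is irreducible, then $E(A)\cong M_{m_1}(K_1)$, and $m_1$ divides $n$ and every $t_p$.

Under (H), part 4 gives $m_1=1$, and part 3 becomes the theorem of [S2].

**Theorem B (realization).** A unital subalgebra $E\subseteq M_n(\mathbb Q)$ equals $E(A)$ for some $A$ if and only if it contains a matrix with $n$ distinct eigenvalues. One can always take $A$ expanding, that is, with all eigenvalues of absolute value greater than $1$.

A group has *type F* if it has a finite classifying complex. Such a group $\Gamma$ is a *duality group of dimension $d$* if $H^k(\Gamma,\mathbb Z\Gamma)$ vanishes for $k\neq d$ and is torsion-free for $k=d$. Its cohomological dimension is then $d$.

**Theorem C (automorphisms).** $\operatorname{Aut}(G_A)$ is finitely presented. It has a subgroup of finite index that is a duality group of type F, and
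$$\operatorname{vcd}\operatorname{Aut}(G_A)=\delta+\sum_{i=1}^r\Big(u_i\frac{m_i(m_i+1)}2+w_im_i^2+(|S_i|-1)m_i\Big).$$
It is virtually solvable if and only if all $m_i=1$. It is virtually abelian if and only if $\operatorname{End}(G_A)$ is commutative.

For general groups between $\mathbb Z^n$ and $\mathbb Z[1/d]^n$, even finite generation fails (Example 2).

**Theorem D (algorithms).**

1. In deterministic polynomial time, with $n,n'$ part of the input, one can compute a basis of $\Lambda(A,B)$. In polynomial time one can also decide whether a given rational matrix lies in $\operatorname{Hom}(G_A,G_B)$, and whether $\operatorname{End}(G_A)$ is commutative.
2. There is an algorithm that computes a finite generating set of $\operatorname{Aut}(G_A)$, and either finds an isomorphism $G_A\to G_B$ or reports that none exists. It thus determines the whole set of isomorphisms.

Let $X_A=\varprojlim\mathbb Z^n/A^k\mathbb Z^n$ be the constant-base odometer, and let $\vec N(X_A)\le GL_n(\mathbb Z)$ be its linear representation group (see §7).

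**Corollary E (odometers).**

1. The groups $\vec N(X_A)$ are exactly the groups $E\cap GL_n(\mathbb Z)$, where $E\subseteq M_n(\mathbb Q)$ is a unital subalgebra containing a matrix with $n$ distinct eigenvalues. All occur with $A$ expanding.
2. Membership in $\vec N(X_A)$ is decidable in polynomial time, and a finite generating set is computable.
3. For expanding $A,B\in M_n(\mathbb Z)$, continuous orbit equivalence of $X_A$ and $X_B$ is decidable.

This answers both questions of [CP] for constant-base odometers.

Theorem A(1) is a short sharpening of the known eigenspace criterion. To my knowledge, Theorems A(2), A(3), B, C and D and Corollary E are new in this generality, with the qualifications made above. The two main steps are to enlarge $G_A$ to a direct sum without losing any endomorphism (§3), and to find one automorphism that contracts the whole unipotent part of the automorphism group into a finitely generated subgroup (§4).

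## 2. Homomorphisms

For a subgroup $G\subseteq\mathbb Q^n$ of rank $n$, write $\mathbb Z_pG$ for its $\mathbb Z_p$-span in $\mathbb Q_p^n$. The group $\mathbb Q^n/G$ is torsion, with $p$-primary part $\mathbb Q_p^n/\mathbb Z_pG$. So a rational vector lies in $G$ if and only if it lies in every $\mathbb Z_pG$. We also use the standard fact that $G/cG$ is finite for every torsion-free abelian group $G$ of finite rank and every integer $c\ge1$.

By Hensel's lemma, $h_A=h_0h_1$ with monic comaximal factors in $\mathbb Z_p[x]$, where $h_0\equiv x^{t_p}\pmod p$ and $h_1(0)$ is a unit. Accordingly $\mathbb Z_p^n=L^0\oplus L^1$, where some power of $A$ maps $L^0$ into $pL^0$, and $AL^1=L^1$. Put $D_p(A)=\mathbb Q_pL^0$. Then
$$\mathbb Z_pG_A=D_p(A)\oplus L^1=D_p(A)+\mathbb Z_p^n,\qquad D_p(A)=\bigcap_{k\geq 0} p^k\mathbb Z_pG_A. \tag{1}$$
Every place $v$ above $p$ comes from an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$. Using this embedding,
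$$D_p(A)\otimes\overline{\mathbb Q}_p=\bigoplus_{v(\lambda)>0}\overline V_\lambda\otimes_{\overline{\mathbb Q}}\overline{\mathbb Q}_p. \tag{2}$$

**Proof of Theorem A(1).** Let $H$ be the space of rational matrices $T$ with $TD_p(A)\subseteq D_p(B)$ for all $p$. By (1),
$$TG_A\subseteq G_B\iff T\in H\ \text{ and }\ T\mathbb Z^n\subseteq G_B .$$
The last condition says that $B^kT$ is integral for some $k\ge0$. Since $BH=H$, we obtain $H=H(A,B)$ and the second formula.

Write $T_{\mu\lambda}:\overline V_\lambda\to\overline V'_\mu$ for the blocks of $T$. By (2), a rational $T$ lies in $H$ if and only if $T_{\mu\lambda}=0$ whenever some place has $v(\lambda)>0=v(\mu)$. This means whenever $\lambda\not\preceq\mu$. So $H$ is the set of rational points of $\bigoplus_{\lambda\preceq\mu}\operatorname{Hom}(\overline V_\lambda,\overline V'_\mu)$. This space is Galois stable, so it is spanned by its rational points. ∎

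In particular, let $e_1,\dots,e_n$ be any basis of $\overline{\mathbb Q}^n$ with $e_k\in\overline V_{\lambda_k}$. Then
$$E(A)\otimes\overline{\mathbb Q}\text{ is spanned by the matrix units }e_k\mapsto e_l\text{ with }\lambda_k\preceq\lambda_l. \tag{3}$$

**Proof of Theorem A(2).** The algebra (3) contains all diagonal matrices. It is therefore commutative exactly when it contains no off-diagonal matrix unit, or equivalently when $\dim E(A)=n$. In that case the eigenvalues are distinct, so the inclusion $\mathbb Q[A]\subseteq E(A)$ is an equality. Now apply A(1). ∎

## 3. A split hull that retains every endomorphism

Write $G=G_A$ and $E=E(A)$. Number the $s_i$ so that
$$\sigma s_i\subsetneq\tau s_j\ \Longrightarrow\ i<j \tag{4}$$
for all Galois automorphisms $\sigma,\tau$. For example, order them by the number of primes of the splitting field of $h_A$ that divide $a_i$.

For a support $s$, put $\overline V_s=\bigoplus_{s(\lambda)=s}\overline V_\lambda$. The conjugates $\sigma s_i$ of $s_i$ are indexed by the embeddings $\sigma:K_i\to\overline{\mathbb Q}$. The space $\bigoplus_\sigma\overline V_{\sigma s_i}$ is Galois stable, so it equals $V_i\otimes\overline{\mathbb Q}$ for a rational subspace $V_i$. We have $\mathbb Q^n=\bigoplus_iV_i$.

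For $x\in K_i$, the operator that acts on $\overline V_{\sigma s_i}$ as the scalar $\sigma(x)$ commutes with the Galois action, so it is rational. This makes $V_i$ a $K_i$-vector space of dimension $m_i$. A rational endomorphism of $V_i$ is $K_i$-linear exactly when it preserves each $\overline V_{\sigma s_i}$. In particular, $A|_{V_i}$ is $K_i$-linear, and its $K_i$-determinant is $a_i$.

Theorem A(1) and (4) give
$$E=\Big(\prod_i\operatorname{End}_{K_i}(V_i)\Big)\oplus J,\qquad J\otimes\overline{\mathbb Q}=\bigoplus_{s\subsetneq t}\operatorname{Hom}(\overline V_s,\overline V_t). \tag{5}$$
Here $J$ is an ideal of dimension $\delta$. It maps $V_i$ into $\bigoplus_{j>i}V_j$, so $J^r=0$.

Let $\pi_i$ be the projection onto $V_i$, and let $V_{\ge i}=\bigoplus_{j\ge i}V_j$. Define
$$L_i=\mathcal O_i\cdot\pi_i(\mathbb Z^n\cap V_{\ge i}),\qquad P_i=R_iL_i,\qquad L=\bigoplus_iL_i,\qquad P=\bigoplus_iP_i .$$
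Each $P_i$ is finitely generated and torsion-free over the Dedekind ring $R_i$. It is thus projective of rank $m_i$. Let $a$ be the operator acting as $a_i$ on each $V_i$. Choose an integer $c\geq1$ with $cL\subseteq\mathbb Z^n$ and $c\mathbb Z^n\subseteq L$.

**Lemma 1.** We have $cP\subseteq G$ and $cG\subseteq P$. Moreover, $P_i=R_i\cdot\pi_i(G\cap V_{\ge i})$.

*Proof.* In a basis of $L$, the operator $a$ is a nonsingular integer matrix, and $P=\bigcup_ka^{-k}L$. On $\overline V_{\sigma s_i}$ it is the scalar $\sigma(a_i)$, whose support is $\sigma s_i$. So $D_p(a)=D_p(A)$ by (2). By (1), $\mathbb Z_pP=D_p(A)+\mathbb Z_pL$. The two inclusions therefore hold at every $p$, and hence globally.

The matrix $A$ commutes with $\pi_i$ and with $K_i$, so $AP_i\subseteq P_i$. Its determinant $a_i$ is a unit of $R_i$, so $AP_i=P_i$. Thus
$$\pi_i(G\cap V_{\ge i})=\bigcup_kA^{-k}\pi_i(\mathbb Z^n\cap V_{\ge i})\subseteq P_i.$$
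The left side contains a generating set of the $R_i$-module $P_i$, which proves the last claim. ∎

The group $P$ need not be stable under $\operatorname{End}(G)$. We repair this by rescaling its summands:
$$\widetilde G=\bigoplus_{i=1}^rc^{-2i}P_i .$$
By Lemma 1,
$$c^{2r+1}\widetilde G\subseteq G\subseteq\widetilde G. \tag{6}$$

Suppose that the eigenvalues of $B$ have the same multiset of supports as those of $A$. Perform the construction for $G'=G_B$ with the same ordered list $s_1,\dots,s_r$ and a common $c$, and mark its objects with a prime. The data $K_i,m_i,R_i$ are the same for both matrices.

**Proposition 2.** In this situation, $\operatorname{Hom}(G,G')\subseteq\operatorname{Hom}(\widetilde G,\widetilde G')$. An isomorphism $G\to G'$ induces $R_i$-isomorphisms $P_i\to P_i'$.

*Proof.* Let $TG\subseteq G'$, and let $T_{ji}:V_i\to V'_j$ be the blocks of $T$. By Theorem A(1) and (4), $T_{ji}=0$ for $j<i$, and $T_{ii}$ is $K_i$-linear.

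For $x\in G\cap V_{\ge i}$ we have $Tx\in G'\cap V'_{\ge i}$ and $T_{ii}\pi_ix=\pi'_iTx$. Lemma 1 gives $T_{ii}P_i\subseteq P'_i$.

Also $c^2TP\subseteq cTG\subseteq cG'\subseteq P'$. So for $j>i$,
$$T_{ji}(c^{-2i}P_i)\subseteq c^{-2i-2}P'_j\subseteq c^{-2j}P'_j .$$
Hence $T\widetilde G\subseteq\widetilde G'$. If $T$ is an isomorphism, apply the same argument to $T^{-1}$, whose diagonal blocks are $T_{ii}^{-1}$. ∎

**Proof of Theorem A(3).** Proposition 2 with $B=A$, together with (6), gives
$$c^{2r+1}\operatorname{End}(\widetilde G)\subseteq\operatorname{End}(G)\subseteq\operatorname{End}(\widetilde G).$$
So the index is finite and $\operatorname{End}(\widetilde G)\otimes\mathbb Q=E$. The ring $\operatorname{End}(\widetilde G)$ contains the projections $\pi_i$. Thus (5) gives
$$\operatorname{End}(\widetilde G)=\Big(\prod_i\operatorname{End}_{R_i}(P_i)\Big)\oplus\mathcal J,\qquad \mathcal J=J\cap\operatorname{End}(\widetilde G).\qquad∎$$

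**Proof of Theorem A(4).** The Galois group is transitive on the eigenvalues. So $r=1$, $J=0$, $E\cong M_{m_1}(K_1)$ and $n=m_1[K_1:\mathbb Q]$. Fix a place $v$ above $p$. By (2), $t_p$ is $m_1$ times the number of conjugates of $s_1$ that contain $v$. ∎

Taking units, we obtain
$$\operatorname{Aut}(\widetilde G)=U\rtimes Q,\qquad U=1+\mathcal J,\qquad Q=\prod_iGL_{R_i}(P_i). \tag{7}$$
By Proposition 2, $\operatorname{Aut}(G)$ is the stabilizer of $G$ in this group. The orbit of $G$ consists of subgroups between $c^{2r+1}\widetilde G$ and $\widetilde G$, and there are only finitely many of these. Hence
$$[\operatorname{Aut}(\widetilde G):\operatorname{Aut}(G)]<\infty. \tag{8}$$

## 4. Finiteness properties

The group $U$ is in general not finitely generated. We control it with an ascending HNN extension, a device familiar from constructible solvable groups [BB]. The point is that the stable letter can be chosen central in $Q$.

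Choose $N\ge2$ such that $\tau(a_j)^{N-1}/\sigma(a_i)$ is an algebraic integer whenever $\sigma s_i\subseteq\tau s_j$. Put
$$z=\big(a_1^{N},a_2^{N^2},\dots,a_r^{N^r}\big)\in\prod_iR_i^\times\subseteq Q .$$

**Proposition 3.** There is a finitely generated torsion-free nilpotent subgroup $U_0\le U$, of Hirsch length $\delta$, such that
$$zU_0z^{-1}\subseteq U_0,\qquad U=\bigcup_{k\ge0}z^{-k}U_0z^k .$$
Generators of $U_0$ can be computed from $A$.

*Proof.* We may assume $J\neq0$. Put $\widetilde L=\bigoplus_ic^{-2i}L_i$, so that $\widetilde G=\bigcup_ka^{-k}\widetilde L$. Apply Theorem A(1) to $a$, written in a basis of $\widetilde L$. Since $aJ=J$, it gives
$$\mathcal J=\bigcup_{k\geq 0}a^{-k}\mathcal M,\qquad\text{where }\mathcal M=J\cap\operatorname{End}(\widetilde L).$$
Here $\mathcal M$ is a full lattice in $J$.

Consider the commuting linear operators on $J$
$$\alpha(X)=aX,\qquad\theta(X)=zXz^{-1},\qquad\psi=\alpha^{-1}\theta .$$
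They preserve $\mathcal J$, because $a,z\in\operatorname{Aut}(\widetilde G)$. On a summand $\operatorname{Hom}(\overline V_{\sigma s_i},\overline V_{\tau s_j})$ of $J\otimes\overline{\mathbb Q}$, the operators $\alpha$ and $\psi$ act as the scalars
$$\tau(a_j)\qquad\text{and}\qquad \tau(a_j)^{N^j-1}/\sigma(a_i)^{N^i}. \tag{9}$$
Here $j>i$, so $N^j-1\ge(N-1)N^i$. Both scalars are therefore algebraic integers, and $\alpha,\psi$ have characteristic polynomials in $\mathbb Z[x]$. By Cayley–Hamilton,
$$\mathcal M_1=\sum_{0\le k,l<\delta}\alpha^k\psi^l\mathcal M\subseteq\mathcal J$$
is a lattice stable under $\alpha$, $\psi$ and $\theta$. Furthermore,
$$\theta^k(a^{-k}\mathcal M)=\psi^k\mathcal M\subseteq\mathcal M_1.$$
So $\mathcal J=\bigcup_k\theta^{-k}\mathcal M_1$.

Let $\mathcal J_0=\mathcal M_1+\mathcal M_1^2+\dots+\mathcal M_1^{r-1}\subseteq\mathcal J$. It is a full lattice in $J$. It is closed under multiplication because $J^r=0$, and it is stable under $\theta$ because $\theta$ is multiplicative. So $U_0=1+\mathcal J_0$ is a group with the two displayed properties.

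The subgroups $1+(\mathcal J_0\cap J^k)$ form a central series of $U_0$. Its factors are $(\mathcal J_0\cap J^k)/(\mathcal J_0\cap J^{k+1})$, which are free abelian of total rank $\delta$. The elements $1+X$, with $X$ running over bases of the lattices $\mathcal J_0\cap J^k$, generate $U_0$. All these objects are obtained by linear algebra and standard computations in the splitting field of $h_A$. ∎

We use three published results.

* **(F1)** [BS] Let $K$ be a number field with $u$ real embeddings and $w$ pairs of complex embeddings, and let $S$ be a finite set of primes of $K$. Every $S$-arithmetic subgroup of $SL_m(K)$ has a torsion-free subgroup of finite index that is a duality group of type F and dimension
$$u\Big(\frac{m(m+1)}2-1\Big)+w(m^2-1)+(|S|-1)(m-1).$$
* **(F2)** [K] A solvable group of type F is a duality group, and its dimension is its Hirsch length (torsion-free rank).
* **(F3)** [BE, §3], [Ge, Ch. 7] Duality groups of type F are closed under extensions, with dimensions adding. They are closed under passage to subgroups of finite index, with dimension unchanged.

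**Proof of Theorem C.** If $\det A=\pm1$, then $\operatorname{Aut}(G)=GL_n(\mathbb Z)$. In this case $r=1$, $K_1=\mathbb Q$, $m_1=n$, $S_1=\emptyset$ and $\delta=0$, and the finiteness assertions follow from (F1).

Assume $|\det A|>1$. Some $a_i$ is then not a unit of $\mathcal O_i$, so $z$ has infinite order. By Proposition 3, $\Sigma=U\rtimes\langle z\rangle$ is the ascending HNN extension of $U_0$ along conjugation by $z$. The group $U_0$ has a finite classifying complex. The mapping torus of a cellular self-map inducing this injective endomorphism is a finite classifying complex for $\Sigma$.

The group $U$ is an increasing union of nilpotent groups of Hirsch length $\delta$. So $\Sigma$ is solvable of Hirsch length $\delta+1$. By (F2), it is a duality group of dimension $\delta+1$.

By the $S$-unit theorem, the central subgroup $Z=\prod_iR_i^\times$ of $Q$ is finitely generated of rank
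$$\rho=\sum_i(u_i+w_i+|S_i|-1).$$
Choose $Z_1\cong\mathbb Z^{\rho-1}$ such that $\langle z\rangle\times Z_1$ has finite index in $Z$. Each $SL_{R_i}(P_i)$ is $S_i$-arithmetic. Choose a subgroup $\Delta_i$ of it as in (F1), of dimension $d_i$, and put $\Delta=\prod_i\Delta_i$.

The group $\Delta\cap Z$ is finite and torsion-free, hence trivial. The determinants of the scalars in $GL_{R_i}(P_i)$ form the subgroup $(R_i^\times)^{m_i}$, which has finite index in $R_i^\times$. Therefore
$$Q_0=\langle z\rangle\times Z_1\times\Delta$$
has finite index in $Q$. There is an exact sequence
$$1\to\Sigma\to U\rtimes Q_0\to Z_1\times\Delta\to1 .$$
By (F3), $U\rtimes Q_0$ is a duality group of type F and dimension
$$(\delta+1)+(\rho-1)+\sum_id_i.$$
Substituting the values of $\rho$ and $d_i$ gives the stated formula. By (7) and (8), the intersection of $U\rtimes Q_0$ and $\operatorname{Aut}(G)$ has finite index in both. It is the required subgroup, by (F3). Finite presentability passes to overgroups of finite index.

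It remains to prove the last two assertions, for arbitrary $A$. If some $m_i\ge2$, then $\operatorname{Aut}(G)$ contains a subgroup of finite index in a copy of $SL_2(\mathbb Z)$, so it is not virtually solvable. If all $m_i=1$, then the group (7) is solvable.

Suppose $J\ne0$. Every subgroup of finite index in $\operatorname{Aut}(G)$ contains some $z^k$ with $k\geq1$, and some $1+X$ with $0\ne X\in J$. By (9), each eigenvalue of $\theta=\alpha\psi$ is divisible by some $\tau(a_j)$ with nonempty support. So none is a root of unity, and $\theta^kX\ne X$. The subgroup is therefore nonabelian.

Thus, if $\operatorname{Aut}(G)$ is virtually abelian, then $J=0$ and all $m_i=1$, so $E$ is commutative by (5). The converse is clear. ∎

## 5. Realization

**Proof of Theorem B.** By (3), the discriminant of the characteristic polynomial is not identically zero on $E(A)\otimes\overline{\mathbb Q}$. Hence it is not identically zero on $E(A)$. This proves necessity.

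Conversely, let $X\in E$ have $n$ distinct eigenvalues, forming a set $\Omega$. Let $F=\mathbb Q(\Omega)$ and $\mathcal G=\operatorname{Gal}(F/\mathbb Q)$. The algebra $E_F=E\otimes F$ contains the rank-one spectral projections $\varepsilon_x\in F[X]$, for $x\in\Omega$. Define
$$x\le y\iff\varepsilon_yE_F\varepsilon_x\ne0.$$
In an eigenbasis of $X$, the algebra $E_F$ is spanned by the matrix units from $x$ to $y$ with $x\le y$. The relation $\le$ is reflexive, transitive and $\mathcal G$-invariant.

Let $\mathcal O$ be the maximal order of $\mathbb Q[X]$, which is a product of number fields. Choose $d\ge1$ with $d\mathcal O\subseteq M_n(\mathbb Z)$. Choose distinct primes $p_x\nmid d$, for $x\in\Omega$, that split completely in $F$. For each $x$, choose a prime $\mathfrak p_x$ of $F$ above $p_x$, and an element $b_x\in\mathcal O_F$ generating a positive power of $\mathfrak p_x$. The primes $\sigma\mathfrak p_x$, for $(\sigma,x)\in\mathcal G\times\Omega$, are pairwise distinct. Put
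$$\mu_y=\prod_{(\sigma,x):\ \sigma x\le y}\sigma(b_x).$$

Then $\tau\mu_y=\mu_{\tau y}$ for $\tau\in\mathcal G$. If $x\le y$, then $\mu_x\mid\mu_y$ by transitivity. Conversely, $\mathfrak p_x$ divides $\mu_x$, and it divides $\mu_y$ only if $x\le y$. Thus
$$\mu_x\preceq\mu_y\iff x\le y .$$

The matrix $A_0=\sum_y\mu_y\varepsilon_y\in F[X]$ is Galois invariant and has integral eigenvalues. So $A_0\in\mathcal O$. Its determinant is prime to $d$, so it is a unit in the finite ring $\mathcal O/d\mathcal O$. Hence, for some $k\ge1$,
$$A_0^k\in1+d\mathcal O\subseteq M_n(\mathbb Z).$$

Let $A=qA_0^k$, where $q$ is a prime different from all the $p_x$ and large enough that $A$ is expanding. Its eigenvalues satisfy $q\mu_x^k\preceq q\mu_y^k$ if and only if $x\le y$. By (3), $E(A)=E$. ∎

The commutative endomorphism rings can also be listed integrally.

**Corollary 4.** The commutative rings $\operatorname{End}(G_A)$ are, up to isomorphism, exactly the rings $\mathfrak o[1/b]$ of the following kind. The ring $\mathfrak o$ is an order in a finite product of number fields. The element $b\in\mathfrak o$ has nonzero, pairwise $\preceq$-incomparable images under the distinct ring homomorphisms $\mathfrak o\to\overline{\mathbb Q}$.

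*Proof.* Necessity is Theorem A(2). Conversely, let $A$ be multiplication by $b$ on $\mathfrak o\cong\mathbb Z^n$. Its eigenvalues are distinct, so $\mathbb Q[A]=\mathfrak o\otimes\mathbb Q$. Since $1\in\mathfrak o$, we have $\mathbb Q[A]\cap M_n(\mathbb Z)=\mathfrak o$. Apply A(2) again. ∎

## 6. Algorithms

**Proof of Theorem D(1).** The algorithm uses neither a splitting field nor a factorization of $\det A$. Put
$$\ell=n'\lceil\log_2|\det A|\rceil.$$
Let $\lambda$ and $\mu$ be eigenvalues of $A$ and $B$. Every place satisfies
$$v(\lambda)\le v(\det A)\le\log_2|\det A|.$$
If $v(\mu)>0$, then $v(\mu)\ge1/n'$, because $\mu$ has degree at most $n'$. Hence
$$\lambda\preceq\mu\iff\mu^\ell/\lambda\text{ is an algebraic integer}. \tag{10}$$

Consider the operator $\Phi(T)=B^\ell TA^{-1}$ on $M_{n'\times n}(\mathbb Q)$. It preserves each $\operatorname{Hom}(\overline V_\lambda,\overline V'_\mu)$ and has there the single eigenvalue $\mu^\ell/\lambda$. Factor its characteristic polynomial into monic irreducible polynomials over $\mathbb Q$. Let $f$ be the product, with multiplicity, of those factors that lie in $\mathbb Z[x]$. By (10) and Theorem A(1),
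$$H(A,B)=\ker f(\Phi).$$

The number $\ell$ is polynomially bounded in the input length, so the matrix of $\Phi$ has polynomial size. Characteristic polynomials, factorization over $\mathbb Q$ [LLL], evaluation of $f(\Phi)$, and bases of integer kernels [KB] can all be computed in polynomial time. This gives $\Lambda(A,B)$. By the proof of A(2), $\operatorname{End}(G_A)$ is commutative if and only if $\Lambda(A,A)$ has rank $n$.

Finally, let $T$ be a rational matrix with common denominator $d$. It is a homomorphism if and only if $f(\Phi)(T)=0$ and some $B^kT$ is integral. The kernels of $B^k$ on $(\mathbb Z/d)^{n'}$ increase with $k$, and they are constant once two consecutive ones agree. Each strict increase at least doubles the order. So it suffices to test $k=n'\lceil\log_2d\rceil$. ∎

For D(2), we use standard algorithms for number fields and the following two results.

* **(F4)** [GS, Algorithm B] Given equations for an algebraic $\mathbb Q$-subgroup $\mathbf H\le GL_d$, one can compute a finite generating set of $\mathbf H\cap GL_d(\mathbb Z)$.
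* **(F5)** (Steinitz's theorem; for the algorithms see [Co, Ch. 1].) Lattices of a fixed rank over the ring of integers of a number field fall into finitely many isomorphism classes, determined by the Steinitz class. One can decide whether two such lattices are isomorphic, and find an isomorphism if so.

The next lemma is the standard argument for generating a group from its action on a connected graph.

**Lemma 5.** One can compute generators of $GL_{R_i}(P_i)$. One can also decide whether $P_i\cong P_i'$ as $R_i$-modules, and find an isomorphism if so.

*Proof.* Drop the index $i$, and put $\Gamma=GL_R(P)$. Form a graph whose vertices are the $\mathcal O$-lattices $Y$ with $RY=P$. Join $Y$ and $Y'$ if $aY\subseteq Y'\subseteq a^{-1}Y$. Each vertex has finitely many neighbours, and they can be listed.

The graph is connected. Indeed, the lattices $Y'+a^kY$, for $k\ge0$, give a path from $Y+Y'$ to $Y'$, and there is a similar path to $Y$.

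The group $\Gamma$ acts on the graph. Two vertices lie in the same orbit exactly when they are $\mathcal O$-isomorphic, since such an isomorphism extends to an automorphism of $P$.

Start with the list $\mathcal L=\{L\}$. Whenever a listed vertex has a neighbour that is isomorphic to no listed vertex, add that neighbour. By (F5), this process is effective and terminates. For each neighbour $Y$ of a listed vertex, find $g_Y\in\Gamma$ with $Y\in g_Y\mathcal L$.

Let $\Gamma_1$ be generated by these elements and by the stabilizers $GL_{\mathcal O}(Y)$ for $Y\in\mathcal L$. Each stabilizer is the centralizer in $GL_{\mathbb Z}(Y)$ of finitely many matrices, so (F4) computes generators for it.

The set $\Gamma_1\mathcal L$ is closed under taking neighbours, so it contains every vertex. For $\gamma\in\Gamma$, write $\gamma L=\gamma_1Y$ with $\gamma_1\in\Gamma_1$ and $Y\in\mathcal L$. Then $Y\cong L$, so $Y=L$. Hence $\gamma_1^{-1}\gamma\in GL_{\mathcal O}(L)$, and $\Gamma_1=\Gamma$.

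Finally, $P'=RL'$ is isomorphic to $P$ exactly when $L'$ is $\mathcal O$-isomorphic to a vertex, or equivalently to a member of $\mathcal L$. Apply (F5). ∎

**Proof of Theorem D(2).** By (7) and Proposition 3, $\operatorname{Aut}(\widetilde G)$ is generated by $U_0$ and $Q$. So Proposition 3 and Lemma 5 give a finite generating set for it.

The subgroup $\operatorname{Aut}(G)$ has finite index by (8). Membership in it is decidable, by applying D(1) to a matrix and its inverse. Enumerating the finite coset graph gives left coset representatives $\gamma_1,\dots,\gamma_e$. Schreier's lemma then gives generators of $\operatorname{Aut}(G)$.

Suppose $T:G_A\to G_B$ is an isomorphism. By Theorem A(1), for every support $s$ it maps $\bigoplus_{t\supseteq s}\overline V_t$ onto $\bigoplus_{t\supseteq s}\overline V'_t$. The same holds with strict inclusions. Subtracting dimensions shows that $A$ and $B$ have the same multiset of supports. By Proposition 2, also $P_i\cong P_i'$ for all $i$.

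Test the first necessary condition in a common splitting field, and the second by Lemma 5. If both hold, we obtain a block diagonal isomorphism $T_0:\widetilde G\to\widetilde G'$. By Proposition 2, every isomorphism $G\to G'$ lies in
$$T_0\operatorname{Aut}(\widetilde G)=\bigcup_{j=1}^eT_0\gamma_j\operatorname{Aut}(G).$$
So an isomorphism exists if and only if one of the matrices $T_0\gamma_j$ is one. This is decided by D(1). ∎

## 7. Odometers and examples

The group $\vec N(X_A)$ consists of those $T\in GL_n(\mathbb Z)$ for which some homeomorphism $\phi$ of $X_A$ satisfies $\phi(x+\mathbf m)=\phi(x)+T\mathbf m$ for all $x\in X_A$ and $\mathbf m\in\mathbb Z^n$. By [CP, Lemma 2.6] and [S2, Lemma 7.1], this holds exactly when $T^t\in\operatorname{End}(G_{A^t})$.

**Proof of Corollary E.** Theorem A(1) gives
$$\vec N(X_A)=E(A^t)^t\cap GL_n(\mathbb Z).$$
The class of algebras in Theorem B is closed under transposition, which proves part 1.

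For part 2, Theorem D(1) gives the membership test and linear equations for $E(A^t)^t$. The invertible elements of this algebra form an algebraic $\mathbb Q$-group, so (F4) gives generators.

For part 3 we use the criterion of Giordano, Putnam and Skau [GPS], extended to all dimensions by Merenkov and Sabitova [MS]. For expanding $A,B$, it says that $X_A$ and $X_B$ are continuously orbit equivalent if and only if $TG_{A^t}=G_{B^t}$ for some rational $T$ with $\det T=\pm1$.

If the groups are isomorphic, D(2) gives an isomorphism $T_1$ and generators $g_1,\dots,g_k$ of $\operatorname{Aut}(G_{A^t})$. It remains to decide whether $|\det T_1|$ lies in the subgroup of $\mathbb Q_{>0}$ generated by the $|\det g_j|$. After factoring these numbers, this is a linear system over $\mathbb Z$. ∎

**Example 1.** The noncommutative example in [S2] is a companion matrix of
$$h=x^4-2x^3+21x^2-20x+5.$$
It is conjugate over $\mathbb Z$ to multiplication by a root $\lambda$ on $\mathbb Z[\lambda]$. With $\omega=(1+\sqrt{-19})/2$,
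$$h=(x^2-2\omega x+\omega)(x^2-2\bar\omega x+\bar\omega).$$
Take $\lambda$ to be a root of the first factor. Since $16h(1/2)=1$, the element $2\lambda-1$ is a unit of $\mathbb Z[\lambda]$. So $\omega=\lambda^2/(2\lambda-1)$ lies in $\mathbb Z[\lambda]$ and has the same support as $\lambda$.

The nonunits $\omega$ and $\bar\omega$ are coprime. Hence $K_1=\mathbb Q(\sqrt{-19})$, $m_1=2$ and $R_1=\mathbb Z[\omega^{\pm1}]$. Also $G_A\cong\mathbb Z[\lambda^{\pm1}]=R_1\oplus R_1\lambda$. Therefore
$$\operatorname{End}(G_A)\cong M_2(\mathbb Z[\omega^{\pm1}]),\qquad\operatorname{vcd}\operatorname{Aut}(G_A)=4 .$$

**Example 2.** Theorem C depends on the group being defined by a single matrix. Let $\mathfrak o=\mathbb Z[\epsilon]/(\epsilon^2)$ and $Y=\mathfrak o^2\cong\mathbb Z^4$. Put
$$Y_1=\mathfrak o(1,0),\quad Y_2=\mathfrak o(0,1),\quad Y_3=\mathfrak o(1,1),\quad Y_4=\mathfrak o(1,\epsilon),\quad Y_5=\epsilon Y.$$
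For distinct primes $p_1,\dots,p_5$, let $G=Y+\sum_i\mathbb Z[1/p_i]Y_i$.

The divisible part of $\mathbb Z_{p_i}G$ is $\mathbb Q_{p_i}Y_i$, so every endomorphism preserves each $\mathbb QY_i$. The first three subspaces force it to have the form $\operatorname{diag}(t,t)$. The fourth forces $t$ to commute with $\epsilon$, so $t=x+y\epsilon$ with $x,y\in\mathbb Q$.

For $i\le4$ we have $Y/Y_i\cong\mathfrak o$, while $\epsilon$ acts as zero on $Y/Y_5$. So the local conditions are $x,y\in\mathbb Z_p$ for $p\ne p_5$, and only $x\in\mathbb Z_p$ for $p=p_5$. Hence
$$\operatorname{End}(G)=\mathbb Z+\mathbb Z[1/p_5]\epsilon,\qquad \operatorname{Aut}(G)\cong\{\pm1\}\times\mathbb Z[1/p_5].$$
This automorphism group is not finitely generated.

## References

[BB] G. Baumslag, R. Bieri, *Constructable solvable groups*, Math. Z. 151 (1976).

[BE] R. Bieri, B. Eckmann, *Groups with homological duality generalizing Poincaré duality*, Invent. Math. 20 (1973).

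[BJKR] O. Bratteli, P. Jorgensen, K. H. Kim, F. Roush, *Non-stationarity of isomorphism between AF algebras defined by stationary Bratteli diagrams*, arXiv:math/9904177; *Decidability of the isomorphism problem for stationary AF-algebras and the associated ordered simple dimension groups*, arXiv:math/9910103.

[BP] R. A. Beaumont, R. S. Pierce, *Torsion-free rings*, Illinois J. Math. 5 (1961); *Subrings of algebraic number fields*, Acta Sci. Math. (Szeged) 22 (1961).

[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973); *Cohomologie d'immeubles et de groupes S-arithmétiques*, Topology 15 (1976), §6.

[Co] H. Cohen, *Advanced Topics in Computational Number Theory*, Springer, 2000.

[CP] C. Cabezas, S. Petite, *Large normalizers of $\mathbb Z^d$-odometer systems and realization on substitutive subshifts*, arXiv:2309.10156.

[Ge] R. Geoghegan, *Topological Methods in Group Theory*, Springer, 2008.

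[GPS] T. Giordano, I. Putnam, C. Skau, *$\mathbb Z^d$-odometers and cohomology*, Groups Geom. Dyn. 13 (2019).

[GS] F. Grunewald, D. Segal, *Some general algorithms. I: Arithmetic groups*, Ann. of Math. 112 (1980).

[K] P. H. Kropholler, *Cohomological dimension of soluble groups of finite rank*, J. Pure Appl. Algebra 43 (1986).

[KB] R. Kannan, A. Bachem, *Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix*, SIAM J. Comput. 8 (1979).

[LLL] A. K. Lenstra, H. W. Lenstra, L. Lovász, *Factoring polynomials with rational coefficients*, Math. Ann. 261 (1982).

[MS] S. Merenkov, M. Sabitova, *On $\mathbb Z^d$-odometers associated to integer matrices*, arXiv:2209.09374.

[S1] M. Sabitova, *A number theoretic classification of toroidal solenoids*, Proc. London Math. Soc. 129 (2024).

[S2] M. Sabitova, *Endomorphism rings of toroidal solenoids*, arXiv:2411.11634.

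[S3] M. Sabitova, *Computability of dimension groups*, arXiv:2509.04350.
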